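# On the Christoffel Function for Doubling Measures on a Continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors and at every point of the plane, the Christoffel function of any doubling measure whose support is a continuum. We also characterize the Jordan domains on which Andrievskii's estimate for generalized Jacobi measures, known for quasidisks, is valid. They include all John domains. A lower bound for the area density is necessary but not sufficient.

## 1. Introduction and Main Results

Let $\mathbf P_n$ be the space of complex polynomials of degree at most $n\in\mathbf N=\{1,2,\dots\}$. For a finite Borel measure $\nu$ with compact support $S\subset\mathbf C$ and $0<p<\infty$, the *Christoffel function* is
$$\lambda_n(\nu,p,z):=\inf\Big\{\int|P|^p\,d\nu:\ P\in\mathbf P_n,\ P(z)=1\Big\}.$$
We assume that $S$ is a continuum with more than one point. Let $\Omega$ be the unbounded component of $\overline{\mathbf C}\setminus S$, let $\Phi:\Omega\to\{|w|>1\}$ be conformal with $\Phi(\infty)=\infty$, and let $\Psi:=\Phi^{-1}$. Put $g:=\log|\Phi|$ in $\Omega$ and $g:=0$ elsewhere, and let
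$$L_\delta:=\{|\Phi|=1+\delta\},\qquad \rho_\delta(z):=\operatorname{dist}(z,L_\delta),\qquad D(z,t):=\{\zeta:|\zeta-z|<t\}.$$
We write $a\preceq b$ for $a\le cb$ with a constant $c$, and $a\asymp b$ for $a\preceq b\preceq a$. The measure $\nu$ is *doubling* if $\nu(D(x,2t))\le C_\nu\,\nu(D(x,t))$ for all $x\in S$ and $t>0$.

Two earlier results are closest to ours. Extending work of Mastroianni and Totik [5], Varga [11] proved that
$$\lambda_n(\nu,p,z)\asymp\nu\big(D(z,\rho_{1/n}(z))\big),\qquad z\in S,\ n\in\mathbf N,\tag{1.1}$$
for $p\ge1$ and doubling measures on quasismooth curves and arcs. Andrievskii [2] considered *generalized Jacobi measures*
$$d\nu=h_0(z)\prod_{j=1}^l|z-z_j|^{\alpha_j}\,dm(z)$$
on a bounded Jordan domain $G$. Here $m$ is area, $h_0\asymp1$ is measurable, $\alpha_j>-2$, and the $z_j$ are distinct points of $L:=\partial G$. He proved that if $G$ is a quasidisk and $p\ge1$, then
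$$\lambda_n(\nu,p,z)\asymp\rho_{1/n}(z)^2\prod_{j=1}^l\big(|z-z_j|+\rho_{1/n}(z)\big)^{\alpha_j},\qquad z\in L,\ n\in\mathbf N.\tag{1.2}$$

We remove the regularity assumptions on $S$. To do so, the radius $\rho_{1/n}$ has to be corrected. For $z\notin S$, let $\omega_z$ be harmonic measure at $z$ for the component of $\overline{\mathbf C}\setminus S$ containing $z$. For $z\in S$, let $\omega_z$ be the unit mass at $z$. A *scale* is a function
$$r:S\to(0,\tfrac15\operatorname{diam}S]\quad\text{with}\quad |r(x)-r(y)|\le\tfrac1{10}|x-y|.$$
For example, $\rho_{1/n}/10$ is a scale. The entropy of $\omega_z$ relative to $\nu$ at the scale $r$ is
$$I_r(z):=\int\log\frac{\omega_z(D(x,r(x)))}{\nu(D(x,r(x)))}\,d\omega_z(x),\qquad z\in\mathbf C.$$
Thus $I_r(z)=-\log\nu(D(z,r(z)))$ on $S$. Put
$$E(r):=\sup\{I_r(\zeta)-I_r(z):\ z\in S,\ |\zeta-z|<r(z)\},$$
$$r_n(x):=\sup\{r(x):\ r\text{ is a scale},\ r\le\rho_{1/n}/10,\ E(r)\le A\}.\tag{1.3}$$

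**Theorem 1.** *Let $\nu$ be a doubling measure whose support $S$ is a continuum. There is $A=A(C_\nu)$ such that the family in (1.3) is nonempty and, for $0<p<\infty$, $n\in\mathbf N$ and $z\in\mathbf C$,*
$$C^{-1}\le\lambda_n(\nu,p,z)\exp\big(np\,g(z)+I_{r_n}(z)\big)\le C,\qquad C=C(C_\nu,p).\tag{1.4}$$
*In particular,*
$$\lambda_n(\nu,p,z)\asymp\nu\big(D(z,r_n(z))\big),\qquad z\in S.\tag{1.5}$$
*Moreover, (1.1) holds if and only if $\sup_nE(\rho_{1/n}/10)<\infty$.*

So the order of $\lambda_n$ on $S$ does not depend on $p$, and the upper estimate in (1.1) is always true. The following condition on $S$ alone makes the correction unnecessary:
$$\sup\Big\{\int\log^+\frac{\rho_{1/n}(z)}{\rho_{1/n}(x)}\,d\omega_\zeta(x):\ n\in\mathbf N,\ z\in S,\ |\zeta-z|<\frac{\rho_{1/n}(z)}{10}\Big\}<\infty.\tag{H}$$
Recall that $G$ is a *John domain* if each of its points can be joined to a fixed center by an arc along which the distance to $\partial G$ is at least a fixed multiple of the length travelled. Quasidisks have this property, and inward cusps are allowed.

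**Theorem 2.** *If $S$ satisfies* (H), *then (1.1) holds for every doubling measure with support $S$ and every $0<p<\infty$. Condition* (H) *holds for the closure of every bounded Jordan John domain, and for every bounded quasiconformal curve or arc.*

The next result gives the exact range of validity of (1.2).

**Theorem 3.** *Let $\nu$ be a generalized Jacobi measure on a bounded Jordan domain $G$, and let $0<p<\infty$. The upper estimate in (1.2) always holds. The lower estimate holds if and only if $\overline G$ satisfies* (H) *and*
$$m(G\cap D(z,t))\succeq t^2,\qquad z\in L,\ 0<t\le\operatorname{diam}G.\tag{D}$$

Neither condition involves $p$ or the weight. John domains satisfy (D), so (1.2) holds on every Jordan John domain. One might expect (D) alone to be enough, but it is not.

**Theorem 4.** *There is a Jordan domain with rectifiable boundary that satisfies* (D) *but not* (H). *Consequently, $r_n$ cannot be replaced by $\rho_{1/n}$ in (1.5), even for area measure.*

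The doubling hypothesis cannot be dropped from Theorem 1. For area measure on the domain $\{0<x<1,\ |y|<e^{-1/x}\}$ from [2], the Bernstein–Walsh inequality for an interior disk gives $\lambda_n(\nu,p,0)\ge e^{-cn}$. Comparison with the triangle $\{|y|\le x\le1\}$ gives $\rho_{1/n}(0)\preceq n^{-3/2}$, so $\nu(D(0,\rho_{1/n}(0)))\preceq\exp(-\varepsilon n^{3/2})$.

Our proof uses duality. The estimation of Cauchy transforms of annihilating measures by harmonic measure comes from the theory of mean polynomial approximation; see Brennan [3]. Tolsa's theorem was applied to point evaluations in [1]. Lemma 8 uses Dzjadyk's kernel construction [4], as does [2].

Section 2 contains the lemmas, and Section 3 the proofs of the theorems. The letters $c,\varepsilon$ denote positive constants that may change from line to line. Unless indicated otherwise, they depend only on $C_\nu$, $p$ and the constants in the hypotheses. In the proofs of Theorems 2 and 3 they may also depend on $S$ and $\nu$.

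## 2. Auxiliary Results and Constructions

We first collect standard facts; see [7, 8] for the function theory. Since $\nu$ is doubling and $S$ is connected, there are $\beta_0,\beta>0$ such that
$$\Big(\frac Tt\Big)^{\beta_0}\preceq\frac{\nu(D(x,T))}{\nu(D(x,t))}\preceq\Big(\frac Tt\Big)^{\beta},\qquad x\in S,\ t\le T,\tag{2.1}$$
where the left inequality requires $T\le2\operatorname{diam}S$. The centered maximal operator $M$ of $\nu$ is of weak type $(1,1)$ and is bounded on $L^q(\nu)$ for $q>1$.

Put $d(\xi):=\operatorname{dist}(\xi,S)$ and $\Lambda(x,t):=\max_{|\xi-x|\le t}g(\xi)$. For $x\in S$ and $t\le T\le10\operatorname{diam}S$, Beurling's projection theorem gives
$$\omega_\zeta(S\setminus D(x,T))\preceq(t/T)^{1/2},\qquad|\zeta-x|\le t,\tag{2.2}$$
$$\Lambda(x,t)\preceq(t/T)^{1/2}\Lambda(x,T).\tag{2.3}$$
As $\Lambda(x,\rho_\delta(x))=\log(1+\delta)$, it follows that, on $S$,
$$\rho_\delta\le\rho_{\delta'}\preceq(\delta'/\delta)^2\rho_\delta,\qquad\delta\le\delta'\le1.\tag{2.4}$$
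The distortion theorems give $\rho_1\asymp\operatorname{diam}S$ on $S$ and
$$d(\Psi(w))\asymp(|w|-1)|\Psi'(w)|,\qquad\Big|\frac{\Psi''(w)}{\Psi'(w)}\Big|\preceq\frac1{|w|-1},\qquad1<|w|\le4.\tag{2.5}$$

Given a scale $r$, write
$$B_x:=D(x,r(x)),\qquad kB_x:=D(x,kr(x)),\qquad\langle y\rangle_x:=1+\frac{|y-x|}{r(x)},\qquad u_k(x):=\sup_{kB_x}u.$$
We use two consequences of the Lipschitz condition without comment. If $y\in S\cap5B_x$, then $r(y)\asymp r(x)$ and $\nu(B_y)\asymp\nu(B_x)$. If $\xi\in B_x$ and $z\in S$, then $\langle\xi\rangle_z\asymp\langle x\rangle_z$. By (2.1) and (2.2),
$$\int|f(y)|\langle y\rangle_x^{-\kappa}\,d\nu(y)\preceq\nu(B_x)Mf(x)\qquad(\kappa>\beta\text{ fixed}),\tag{2.6}$$
$$\int\log\langle x\rangle_z\,d\omega_\zeta(x)\preceq1,\qquad\zeta\in B_z.\tag{2.7}$$
For $z\in S$, choose a continuum in $S\cap\overline{B_z}$ of diameter at least $r(z)$. Let $g_z$ be its Green function with pole at infinity, extended by zero. It is continuous, harmonic in $\mathbf C\setminus S$, and satisfies
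$$g_z(\xi)=\log\langle\xi\rangle_z+O(1).\tag{2.8}$$

Finally, let $\widehat\tau(\xi):=\int(y-\xi)^{-1}d\tau(y)$. We need the following result on Cauchy transforms.

*Every continuum $\Gamma$ of diameter at least $T$ carries a probability measure $\eta$ such that*
$$\eta(D(y,t))\le\frac{ct}T,\qquad\eta\{|\widehat\tau|>b\}\le\frac{c\|\tau\|}{bT}\tag{2.9}$$
*for all $y\in\mathbf C$, $t,b>0$ and all finitely supported complex measures $\tau$. The constant $c$ is absolute.*

Indeed, $\Gamma$ has analytic capacity at least $T/4$. By Tolsa's theorem [9], it carries a measure of mass $\succeq T$ and linear growth whose Cauchy operator has $L^2$ norm at most one. This operator maps finite measures to weak $L^1$. See [10, Chapters 2, 4 and 6].

**Lemma 1.** *Let $s,t>0$, $z\in\mathbf C$, and let $P\in\mathbf P_n$ satisfy $\max_{|y-z|\le t}|P(y)|\ge1$. Then there is $Q\in\mathbf P_n$ with $Q(z)=1$ and*
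$$|Q(y)|\le c(s)\Big(|P(y)|+\big(1+|y-z|/t\big)^{-s}\Big),\qquad y\in\mathbf C.$$

**Proof.** Assume $z=0$ and $t=1$. By compactness in $\mathbf P_n$, it suffices to obtain the bound on an arbitrary finite set. By duality, it therefore suffices to prove
$$J:=\int\big(|P(y)|+(1+|y|)^{-s}\big)\,d|\sigma|(y)\succeq1$$
for every finitely supported $\sigma$ such that $\int Q\,d\sigma=Q(0)$ for all $Q\in\mathbf P_n$.

The measure $d\tau:=y\,d\sigma$ annihilates $\mathbf P_{n-1}$, so $P\widehat\tau=\widehat{P\tau}$. For $T\ge1$, put
$$F_T(\xi):=\int_{|y|\ge2T}\frac{d\tau(y)}{y-\xi},\qquad X(T):=\max_{|\xi|\le T}|F_T(\xi)|.$$
Let $\tau'$ be the restriction of $\tau$ to $D(0,8T)$. Then $\|\tau'\|+\|P\tau'\|\preceq T^{s+1}J$.

By the maximum principle, every component of $\{|P|>1/2\}$ is unbounded. Hence this set contains an arc $\Gamma\subset\overline{D(0,2T)}$ of diameter at least $T$. On $\Gamma\setminus\operatorname{supp}\tau$,
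$$|F_{4T}|\le2|\widehat{P\tau}|+|\widehat{\tau'}|\le2|\widehat{P\tau'}|+|\widehat{\tau'}|+4J.$$
By (2.9), $|F_{4T}|\preceq T^sJ$ on a compact set $\Gamma'\subset\Gamma$ with $\eta(\Gamma')\ge1/2$.

The Green potential of $\eta|_{\Gamma'}$ in $D(0,4T)$ is $\preceq1$ everywhere, by linear growth, and is $\succeq1$ on $\overline{D(0,T)}$. So the harmonic measure of $\Gamma'$ in $D(0,4T)\setminus\Gamma'$ is $\succeq1$ on $\overline{D(0,T)}$. The two-constants theorem and Young's inequality give
$$\max_{|\xi|\le T}|F_{4T}(\xi)|\le4^{-s-1}X(4T)+cT^sJ.$$
Also $|F_T-F_{4T}|\preceq T^sJ$ on this disk. Therefore
$$X(T)\le4^{-s-1}X(4T)+cT^sJ.$$
Since $X(T)=0$ for large $T$, iteration gives $X(1)\preceq J$. Finally,
$$1=|F_1(0)+\sigma(D(0,2))|\preceq J.\qquad\square$$

The next three lemmas give the lower estimate for $\lambda_n$.

**Lemma 2.** *For every scale $r$, continuous $v:\mathbf C\to\mathbf R$ and $\zeta\in\mathbf C$,*
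$$\int v\,d\omega_\zeta\le I_r(\zeta)+\log\int e^{v_{1/2}}\,d\nu+c.$$

**Proof.** If $x,y\in S$ and $y\in\frac14B_x$, then $x\in\frac13B_y\subset B_x$. By Jensen's inequality, doubling and Fubini's theorem,
$$\exp\Big(\int v\,d\omega_\zeta-I_r(\zeta)\Big)\le\int\frac{e^{v(x)}\nu(B_x)}{\omega_\zeta(B_x)}\,d\omega_\zeta(x)\preceq\int e^{v_{1/2}(y)}\int_{\{x:\,y\in\frac14B_x\}}\frac{d\omega_\zeta(x)}{\omega_\zeta(B_x)}\,d\nu(y).$$
The inner integral is at most one. $\square$

Let $\mathcal U_N$ consist of the continuous functions $u:\mathbf C\to\mathbf R$ that are subharmonic off $S$ and satisfy $u(\xi)\le N\log|\xi|+O(1)$ at infinity. By the maximum principle,
$$u(\zeta)\le Ng(\zeta)+\int u\,d\omega_\zeta,\qquad u\in\mathcal U_N.\tag{2.10}$$
Call a scale *$N$-stable* if
$$\int e^{u_1}d\nu\preceq\int e^{u_{1/2}}d\nu,\qquad u\in\mathcal U_N.$$
Since $M$ is bounded on $L^2(\nu)$, a sufficient condition is
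$$e^{u(\zeta)/2}\preceq M\big(e^{u_{1/2}/2}\big)(z),\qquad z\in S,\ \zeta\in B_z,\ u\in\mathcal U_N.\tag{2.11}$$

**Lemma 3.** *Let $r$ be $N$-stable and $u\in\mathcal U_N$. Then*
$$\int e^{u_1}d\nu\preceq\int\sup_{S\cap B_x}e^u\,d\nu(x).$$
*If $u$ is subharmonic in $\mathbf C$, then $\int e^{u_1}d\nu\preceq\int e^u\,d\nu$.*

**Proof.** In the first case put $u^*(x):=\sup_{S\cap B_x}u$. In the second, let $u^*(x)$ be the $\nu$-mean of $u$ over $\frac12B_x$. We claim that, with a constant $\theta\in(0,1)$,
$$u_{1/2}\le\theta u^*+(1-\theta)u_1.\tag{2.12}$$
In the first case this follows from Beurling's theorem and the two-constants theorem, since $S$ joins $x$ to $\partial B_x$.

In the second case, we use that the $\nu$-mean over $\frac12B_x$ of a nonnegative superharmonic function in $B_x$ is at most a constant times its infimum on $\frac12B_x$. By the Riesz decomposition, it is enough to check this for harmonic functions and Green functions. Harnack's inequality covers harmonic functions and poles outside $\frac34B_x$. For the remaining poles, the infimum is $\succeq1$, and the mean is $\preceq1$ by the left side of (2.1). Applying this to $u_1(x)-u$ proves (2.12).

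Stability, (2.12) and Hölder's inequality give
$$\int e^{u_1}d\nu\preceq\Big(\int e^{u^*}d\nu\Big)^\theta\Big(\int e^{u_1}d\nu\Big)^{1-\theta}.$$
The integrals are finite, so $\int e^{u_1}d\nu\preceq\int e^{u^*}d\nu$. In the second case, Jensen's inequality and Fubini's theorem give $\int e^{u^*}d\nu\preceq\int e^ud\nu$. $\square$

**Lemma 4.** *If a scale satisfies $r\le\rho_{1/n}$ and $E(r)\preceq1$, then*
$$\lambda_n(\nu,p,\zeta)\succeq\exp\big(-np\,g(\zeta)-I_r(\zeta)\big),\qquad\zeta\in\mathbf C.$$

**Proof.** Let $u\in\mathcal U_{np}$, $z\in S$ and $\zeta\in B_z$. Then $ng(\zeta)\le1$ and $I_r(\zeta)\le c-\log\nu(B_z)$. Apply Lemma 2 to $v=u/2-(\beta+1)\log\langle\cdot\rangle_z$. With (2.7) and (2.10), this gives
$$e^{u(\zeta)/2}\preceq\frac1{\nu(B_z)}\int e^{u_{1/2}(x)/2}\langle x\rangle_z^{-\beta-1}\,d\nu(x).$$
By (2.6) and (2.11), $r$ is $np$-stable.

Now let $\zeta\in\mathbf C$, $P\in\mathbf P_n$ and $u=\log(|P|^p+\delta)$ with $\delta>0$. By (2.10) and Lemmas 2 and 3,
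$$|P(\zeta)|^p\preceq e^{np\,g(\zeta)+I_r(\zeta)}\int(|P|^p+\delta)\,d\nu.$$
Let $\delta\to0$. $\square$

For the upper estimate we construct a scale from the polynomials themselves. Fix $n$ and $p$, and put
$$a:=p+2,\qquad q:=\frac a{a-1},\qquad s:=1+\beta\max(1,1/p),$$
$$\|f\|_{x,t}:=\Big(\frac1{\nu(D(x,t))}\int|f(y)|^a\Big(1+\frac{|y-x|}t\Big)^{sa}d\nu(y)\Big)^{1/a}.$$
This norm is nonincreasing in $t$. For $x\in S$, let $t(x)$ be the infimum of those $t$ for which some $P\in\mathbf P_n$ satisfies
$$\max_{|y-x|\le t}|P(y)|\ge1,\qquad\|P\|_{x,t}\le2^s.\tag{2.13}$$
Taking $P=1$ shows that $t(x)\le\operatorname{diam}S$. Also $\inf_St>0$, because $\mathbf P_n$ is finite-dimensional and $\nu(D(x,t))\to0$ uniformly as $t\to0$. Hence
$$r^*(x):=\frac1{10}\inf_{y\in S}\big(t(y)+|x-y|\big)$$
is a scale. *From here through Lemma 7, $r=r^*$.*

This scale has two complementary properties. First, $r(z)<t(z)$, so
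$$|P(\zeta)|\le\|P\|_{z,r(z)},\qquad P\in\mathbf P_n,\ z\in S,\ \zeta\in B_z.\tag{2.14}$$
Second, given $x\in S$, there are $y\in S$ and $t$ with $t+|x-y|<20r(x)$ for which some $P_x$ satisfies (2.13) at $y$. Then $\|P_x\|_{x,r(x)}\preceq1$. Put $W_x:=c\,(|P_x|+\langle\cdot\rangle_x^{-2s})$ with a sufficiently large $c$. We have $\|W_x\|_{x,r(x)}\preceq1$, and Lemma 1 with radius $21r(x)$ shows that
$$\text{for each }\xi\in B_x\text{ there is }Q\in\mathbf P_n\text{ with }Q(\xi)=1,\ |Q|\le W_x.\tag{2.15}$$

Choose finitely many $x_j\in S$ such that the disks $\frac1{200}B_{x_j}$ are disjoint and the disks $\frac1{40}B_{x_j}$ cover $S$. Write $B_j,r_j,W_j$ for $B_{x_j},r(x_j),W_{x_j}$, and let $S_j:=S\cap\frac1{200}B_j$. For $x\in S_j$,
$$\tfrac14B_j\subset\tfrac12B_x,\qquad\nu(S_j)\asymp\nu(B_x),\qquad\|W_j\|_{x,r(x)}\preceq1.\tag{2.16}$$

The following lemma is the main step. It uses the simple connectivity of the components of $\overline{\mathbf C}\setminus S$.

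**Lemma 5.** *Let $v\in\mathcal U_n$, $b_j:=\sup_{\frac14B_j}e^v$ and $\zeta\in\mathbf C$. If a complex measure $\sigma$ on $S$ satisfies $\int P\,d\sigma=P(\zeta)$ for all $P\in\mathbf P_n$, then*
$$e^{v(\zeta)}\preceq\sum_jb_j\int W_j\,d|\sigma|.$$

**Proof.** If $\zeta$ lies in some $\frac14B_j$, apply (2.15) with $\xi=\zeta$. Suppose it does not. Let $U$ and $U'$ be the components containing $\zeta$ of $\overline{\mathbf C}\setminus S$ and $\overline{\mathbf C}\setminus\bigcup_j\overline{\frac1{20}B_j}$, respectively. Then $\overline{U'}\subset U$. Let $\phi$ map $U$ conformally onto the unit disk with $\phi(\zeta)=0$, and put
$$\gamma:=-\log|\phi|,\qquad F(\xi):=\frac1{\xi-\zeta}-\int\frac{d\sigma(y)}{\xi-y},\qquad H:=\frac{F\phi}{\phi'}.$$
The function $H$ is analytic in $U$ and $H(\zeta)=1$. If $\infty\in U$, then $F=O(|\xi|^{-n-2})$ and $|\phi'|$ has exact order $|\xi|^{-2}$, so $H=O(|\xi|^{-n})$. Thus $|H|e^v$ is subharmonic in $U$, a possible singularity at infinity being removable. If $\omega'$ is harmonic measure for $U'$ at $\zeta$, then
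$$e^{v(\zeta)}\le\int|H|e^v\,d\omega'.\tag{2.17}$$

Let $\xi\in Y_j:=\partial U'\cap\overline{\frac1{20}B_j}$. A point of $S$ nearest to $\xi$ lies in some $\frac1{40}B_i$ with $r_i\asymp r_j$, while $\xi\notin\frac1{20}B_i$. Hence $d(\xi)\asymp r_j$. Also $|\xi-\zeta|\ge r_j/5$. Take $Q$ from (2.15). Since $(1-Q(y))/(\xi-y)$ is a polynomial in $y$,
$$F(\xi)=\int Q(y)\Big(\frac1{\xi-\zeta}-\frac1{\xi-y}\Big)d\sigma(y),\qquad\text{so}\qquad d(\xi)|F(\xi)|\preceq\int W_j\,d|\sigma|.$$
As $d(\xi)\le\operatorname{diam}S$, Koebe's theorem gives $|\phi'(\xi)|\succeq(1-|\phi(\xi)|^2)/d(\xi)$. Therefore
$$|H(\xi)|\preceq\frac1{\gamma(\xi)}\int W_j\,d|\sigma|,\qquad\xi\in Y_j.\tag{2.18}$$

Split $Y_j$ into a bounded number of Borel sets $Y$, each of diameter less than $\frac12\inf_{Y_j}d$. For $\xi\in Y$, the Green function of $U$ with pole $\xi$ is at least $\log2$ on $Y$. It is positive and superharmonic, and its value at $\zeta$ is $\gamma(\xi)$. Thus $\gamma(\xi)\ge\omega'(Y)\log2$, and so
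$$\int_{Y_j}\frac{d\omega'}{\gamma}\preceq1.$$
Together with (2.17) and (2.18), this proves the lemma. $\square$

**Lemma 6.** *The scale $r^*$ is $(np+n)$-stable, and*
$$\lambda_n(\nu,p,\zeta)\,e^{u(\zeta)}\preceq\int e^{u_{1/2}}d\nu,\qquad u\in\mathcal U_{np},\ \zeta\in\mathbf C.\tag{2.19}$$

**Proof.** Let $z\in S$ and $\zeta\in B_z$. By (2.14) and the Hahn–Banach theorem, evaluation at $\zeta$ on $\mathbf P_n$ is represented by a measure
$$d\sigma=\frac{f(y)\langle y\rangle_z^s}{\nu(B_z)}\,d\nu(y),\qquad\int|f|^qd\nu\le\nu(B_z).$$
Let $x\in S_j$ and $R:=r(z)+|x-z|$. Then $R\ge r(x)$, $B_z\subset D(x,R)$ and
$$\frac{\langle y\rangle_z}{\langle y\rangle_x}\le\langle x\rangle_z\Big(\frac1{\langle y\rangle_x}+\frac{r(x)}R\Big).$$
By (2.1) and (2.6),
$$\int|f(y)|^q\Big(\frac{\langle y\rangle_z}{\langle y\rangle_x}\Big)^{sq}d\nu(y)\preceq\langle x\rangle_z^{sq}\,\nu(B_x)\,k(x)^q,\qquad k:=\big(1+M(|f|^q)\big)^{1/q}.$$
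Hölder's inequality and (2.16) now give
$$\int W_j\,d|\sigma|\preceq\frac{\nu(S_j)}{\nu(B_z)}\langle x\rangle_z^s\,k(x),\qquad x\in S_j.$$

For $u\in\mathcal U_{np+n}$, apply Lemma 5 to $v=u/(4a)-2sg_z\in\mathcal U_n$. Using (2.8) and (2.16), and averaging over each $S_j$, we get
$$e^{u(\zeta)/(4a)}\preceq\int e^{u_{1/2}/(4a)}\,k\,d\pi,\qquad d\pi(x):=\frac{\langle x\rangle_z^{-s}}{\nu(B_z)}\,d\nu(x).$$
Here $\pi(S)\preceq1$, and the weak type inequality gives $\pi\{k>t\}\preceq t^{-q}$. The exponent conjugate to $2a$ is less than $q$, so the corresponding norm of $k$ with respect to $\pi$ is $\preceq1$. By Hölder's inequality and (2.6),
$$e^{u(\zeta)/2}\preceq\int e^{u_{1/2}/2}d\pi\preceq M(e^{u_{1/2}/2})(z).$$
This is (2.11), and stability follows.

To prove (2.19), apply Lemma 5 to $v=u/p$ and put $W:=\sum b_jW_j$. By duality for the norm $\max_S|P|/W$, there is $P\in\mathbf P_n$ with $|P|\le W$ on $S$ and $|P(\zeta)|^p\succeq e^{u(\zeta)}$. In view of (2.16), it remains to show that
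$$\int W^pd\nu\preceq\sum_jb_j^p\,\nu(S_j).\tag{2.20}$$
If $p\le1$, this follows from $\int W_j^pd\nu\preceq\nu(S_j)$, which holds by Hölder's inequality because $sp>\beta$. If $p>1$ and $f\ge0$, then Hölder's inequality, (2.6) and (2.16) give
$$\int Wf\,d\nu\preceq\sum_jb_j\int_{S_j}\big(M(f^q)\big)^{1/q}d\nu.$$
Since $q<p/(p-1)$, the maximal theorem and duality give (2.20). $\square$

**Lemma 7.** *We have $r^*\preceq\rho_{1/n}$. Every scale $\tilde r\asymp r^*$ satisfies $E(\tilde r)\preceq1$ and*
$$\lambda_n(\nu,p,\zeta)\preceq\exp\big(-np\,g(\zeta)-I_{\tilde r}(\zeta)\big),\qquad\zeta\in\mathbf C.\tag{2.21}$$

**Proof.** Write $\tilde B_x:=D(x,\tilde r(x))$. Fix $\zeta\in\mathbf C$ and define a continuous function on $S$ by
$$K(x):=\int\Big(2-\frac{|x-y|}{\tilde r(x)}\Big)^+\frac{d\omega_\zeta(y)}{\nu(\tilde B_y)}.$$
Then $K(x)\succeq\omega_\zeta(\tilde B_x)/\nu(\tilde B_x)$. A point $y$ contributes to $K$ on $S\cap B_x$ only if $|x-y|\preceq\tilde r(y)$. So Fubini's theorem gives $\int\sup_{S\cap B_x}K\,d\nu(x)\preceq1$.

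For $z\in S$ and $N\in\{n,np\}$, put
$$u(\xi):=Ng(\xi)+\int\log\Big(K(x)+\frac{\langle x\rangle_z^{-s}}{\nu(B_z)}\Big)d\omega_\xi(x).$$
This function is continuous by (2.2), and it belongs to $\mathcal U_N$. By Lemmas 3 and 6,
$$\int e^{u_1}d\nu\preceq1.\tag{2.22}$$
For $N=np$ we have $u(\zeta)\ge np\,g(\zeta)+I_{\tilde r}(\zeta)-c$. Hence (2.19) gives (2.21).

Now take $N=n$. If $x\in S\cap\frac14B_z$, then $\frac12B_z\subset B_x$. Thus (2.22) implies $\nu(B_z)e^u\preceq1$ on $\frac12B_z$. By (2.7),
$$ng(\xi)+\int\log\big(1+\nu(B_z)K\big)\,d\omega_\xi\preceq1,\qquad z\in S,\ \xi\in\tfrac12B_z.\tag{2.23}$$
Both terms are nonnegative. In particular $\Lambda(z,r(z)/2)\preceq1/n$, and (2.3) yields $r(z)\preceq\rho_{1/n}(z)$.

It remains to bound $I_{\tilde r}(\zeta)-I_{\tilde r}(z')$ when $z'\in S$ and $\zeta\in\tilde B_{z'}$. If $\zeta\in S$, doubling suffices. Otherwise let $z\in S$ be nearest to $\zeta$. Then $\nu(B_z)\asymp\nu(\tilde B_{z'})$ and $|\zeta-z|\preceq r(z)$. Choose $\xi\in[z,\zeta]\cap\frac12B_z$ with $|\xi-z|\asymp|\zeta-z|$. Harnack's inequality in $D(\zeta,d(\zeta))$ gives $\omega_\zeta\le c\,\omega_\xi$. By (2.23),
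$$I_{\tilde r}(\zeta)-I_{\tilde r}(z')\le c+\int\log\big(1+\nu(B_z)K\big)\,d\omega_\zeta\preceq1.\qquad\square$$

The last lemma involves no measure. We need it in Theorem 3, where doubling is not assumed.

**Lemma 8.** *For $z\in S$ and $n,s\in\mathbf N$, there is $Q\in\mathbf P_n$ with $Q(z)=1$ and*
$$|Q(y)|\le c(s)\big(1+|y-z|/\rho_{1/n}(z)\big)^{-s},\qquad y\in S.$$

**Proof.** By (2.4), it suffices to find $Q$ of degree $\preceq n$; for bounded $n$ take $Q=1$. Let $\xi=\Psi(w)\in L_{1/n}$ be nearest to $z$, and put $\xi_\theta:=\Psi(we^{i\theta})$ for $|\theta|\le\pi$. By (2.5), with an absolute integer $k$,
$$|\xi_\theta-\xi|\preceq d(\xi_\theta)\,n|\theta|(1+n|\theta|)^k.$$
Take a generalized Jackson kernel $J_N\ge0$ of degree $\preceq N$, with integral one and $\int|\theta|^iJ_N\,d\theta\preceq N^{-i}$ for $1\le i\le k+1$. For $y\in S$, the coefficient of $w^{-i}$ in the expansion of $1/(\Psi(w)-y)$ is a polynomial in $y$ of degree $i-1$. So
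$$R(y):=\int_{-\pi}^{\pi}\frac{J_N(\theta)}{\xi_\theta-y}\,d\theta$$
agrees on $S$ with a polynomial of degree $\preceq N$. If $N$ is a sufficiently large multiple of $n$, then
$$|(\xi-y)R(y)-1|\le cn/N\le1/2,\qquad y\in S.$$
Since $d(\xi)\le\min(\rho_{1/n}(z),|\xi-y|)$, the polynomial $P:=(2d(\xi)R)^s$ satisfies the required bound on $S$. Also $|P|\ge1$ at a point of $S$ nearest to $\xi$, and that point is within $2\rho_{1/n}(z)$ of $z$. Apply Lemma 1. $\square$

## 3. Proof of Theorems

**Proof of Theorem 1.** Write $r_p^*$ for the scale $r^*$ constructed with exponent $p$. By Lemma 7, there is $\varepsilon_p\in(0,1)$ such that $\varepsilon_pr_p^*\le\rho_{1/n}/10$ and $E(\varepsilon_pr_p^*)\le c(C_\nu,p)$. Put $A:=c(C_\nu,2)$. Then the family in (1.3) is nonempty, and its supremum $r_n$ is a scale with $r_n\succeq r_2^*$.

For any $r$ in this family and $z\in S$, Lemmas 4 and 7 give
$$\nu(D(z,r(z)))\preceq\lambda_n(\nu,p,z)\preceq\nu(D(z,r_p^*(z))),$$
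$$\nu(D(z,\varepsilon_pr_p^*(z)))\preceq\lambda_n(\nu,2,z)\preceq\nu(D(z,r_2^*(z))).$$
By (2.1), $r_n\preceq r_p^*\preceq r_2^*\preceq r_n$. Lemma 7 with $\tilde r=r_n$ gives the upper estimate in (1.4), as well as $E(r_n)\preceq1$. Lemma 4 then gives the lower estimate.

If $E(\rho_{1/n}/10)$ is bounded, then (1.1) follows from Lemma 4 and (1.5). Conversely, (1.1), (1.5) and (2.1) imply $\rho_{1/n}\asymp r_n\asymp r_p^*$, so Lemma 7 bounds $E(\rho_{1/n}/10)$. $\square$

**Proof of Theorem 2.** Put $\rho:=\rho_{1/n}$ and $r:=\rho/10$. By (2.1),
$$\frac{\omega_\zeta(B_x)\,\nu(B_z)}{\nu(B_x)}\preceq\Big(\frac{\rho(z)}{\rho(x)}\langle x\rangle_z\Big)^\beta.$$
Hence (H) and (2.7) give $E(r)\preceq1$, and Theorem 1 yields (1.1).

*John domains.* Let $S=\overline G$, where $G$ is a Jordan John domain. The complement of $G$ has bounded turning [6, Section 4]: any two of its points lie in a continuum in $\mathbf C\setminus G$ whose diameter is at most a constant times their distance. We claim that
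$$\rho_\delta(\Psi(w))\succeq\delta\,|\Psi'((1+\delta)w)|,\qquad|w|=1,\ 0<\delta\le1.\tag{3.1}$$
Put $x:=\Psi(w)$ and $\xi:=\Psi((1+\delta)w)$. Join $x$ to $L_\delta$ by a continuum $\Gamma\subset\overline\Omega\cap D(x,c\rho_\delta(x))$. Then $\Phi(\Gamma)$ contains $w$ and has diameter at least $\delta$. By (2.5), $\Psi$ maps a disk $\Delta=D((1+\delta)w,\varepsilon\delta)$ into $D(\xi,d(\xi)/2)$.

The curves joining $\Delta$ to $\Phi(\Gamma)$ outside the unit disk have modulus $\succeq1$, since both sets have diameter $\succeq\delta$ and their distance is at most $\delta$. If $d(\xi)>2c\rho_\delta(x)$, the images of these curves cross the annulus $\{c\rho_\delta(x)<|y-x|<d(\xi)/2\}$. Conformal invariance of modulus gives $d(\xi)\preceq\rho_\delta(x)$, which is (3.1).

In (H), the case $\zeta\in S$ is trivial. Let $\zeta\in\Omega\cap B_z$, $d:=d(\zeta)$ and $\delta:=|\Phi(\zeta)|-1<1/n$. The logarithm of the right side of (3.1) is harmonic for $|w|\ge1$, including infinity. By (2.5),
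$$\int\log\rho_\delta\,d\omega_\zeta\ge\log\big(\delta|\Psi'((1+\delta)\Phi(\zeta))|\big)-c\ge\log d-c.$$
Since $\rho_\delta(x)\le|x-\zeta|$, (2.2) gives $\int\log^+(\rho_\delta/d)\,d\omega_\zeta\preceq1$. As $\rho\ge\rho_\delta$, we obtain
$$\int\log^+(d/\rho)\,d\omega_\zeta\preceq1.$$
Finally, $\rho(x)<\rho(z)/2$ implies $|x-z|>\rho(z)/2$. By (2.2), the set of such $x$ has $\omega_\zeta$-measure $\preceq(d/\rho(z))^{1/2}$. The integral in (H) is therefore at most
$$c+c\,(d/\rho(z))^{1/2}\log(\rho(z)/d)\preceq1.$$

*Quasiconformal curves and arcs.* Let $S=f(S_0)$, where $f$ is a quasiconformal self-map of $\mathbf C$ and $S_0$ is the unit circle or $[-1,1]$. Let $\Psi_0(w)$ be $w$ or $(w+1/w)/2$, respectively. The map $\chi:=\Phi\circ f\circ\Psi_0$ extends by reflection to a quasiconformal, hence quasisymmetric, map of the plane. For $|w_0|=1$, it follows that
$$\max_{|w-w_0|\le\tau}(|\chi(w)|-1)\asymp|\chi((1+\tau)w_0)-\chi(w_0)|,$$
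and this quantity changes by a bounded factor when $\tau$ is doubled.

For $t\preceq1$, the set $\Psi_0^{-1}(D(\Psi_0(w_0),t))$ lies between two neighborhoods, in $\{|w|\ge1\}$, of the preimages of $\Psi_0(w_0)$. Their radii are comparable to $t$ for the circle, and to $t/(|w_0-\overline{w_0}|+\sqrt t)$ for the interval. Since $f$ is also quasisymmetric, we conclude that
$$\Lambda(x,2t)\preceq\Lambda(x,t),\qquad x\in S,\ t\le10\operatorname{diam}S.$$
For $x,z\in S$, put $T:=|x-z|+\rho(z)\ge\rho(x)$. By (2.3),
$$\frac1n\preceq\Big(\frac{\rho(x)}T\Big)^{1/2}\Lambda(z,2T)\preceq\Big(\frac{\rho(x)}T\Big)^{1/2}\Big(\frac T{\rho(z)}\Big)^c\frac1n.$$
Thus $\rho(z)/\rho(x)\preceq\langle x\rangle_z^{2c}$, and (2.7) gives (H). $\square$

**Proof of Theorem 3.** Put $V(z,t):=t^2\prod_j(|z-z_j|+t)^{\alpha_j}$ and $\rho:=\rho_{1/n}$. For fixed $\gamma_j>-2$, direct integration gives
$$\int_{D(z,t)}\prod_j|y-z_j|^{\gamma_j}dm(y)\asymp t^2\prod_j(|z-z_j|+t)^{\gamma_j},\qquad z\in\overline G,\ t\le2\operatorname{diam}G.$$
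In particular $\nu(D(z,t))\preceq V(z,t)$. Using the exponents $(1+\varepsilon)\alpha_j$ and $-\varepsilon\alpha_j$ and Hölder's inequality, we see that (D) is equivalent to
$$\nu(D(z,t))\asymp V(z,t),\qquad z\in L,\ t\le\operatorname{diam}G.\tag{3.2}$$
Condition (D) extends at once to centers in $\overline G$, and then so does (3.2). Hence (D) makes $\nu$ doubling. The sufficiency of (D) and (H) now follows from Theorem 2.

On any Jordan domain, $\nu(D(z,T))\preceq(T/\rho(z))^cV(z,\rho(z))$ for $T\ge\rho(z)$. Lemma 8 with a large $s$ therefore gives, uniformly in $K\ge1$,
$$\lambda_n(\nu,p,z)\preceq\nu\big(D(z,K\rho(z))\big)+K^{-1}V(z,\rho(z)).\tag{3.3}$$
Taking $K=1$ proves the upper estimate in (1.2).

Assume now the lower estimate. For a large fixed $K$, (3.3) gives $\nu(D(z,K\rho_{1/n}(z)))\succeq V(z,\rho_{1/n}(z))$ on $L$. There $\rho_{1/n}\to0$ and $\rho_1\asymp1$, and consecutive radii are comparable by (2.4). This proves (3.2), and hence (D).

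Theorem 1 is now applicable and gives $r_n\asymp\rho$ on $L$. Let $z\in G$, and let $z'\in L$ be nearest to $z$. The sub-mean-value inequality gives $\lambda_n(\nu,p,z)\succeq\nu(D(z,|z-z'|/2))$, so $|z-z'|\preceq r_n(z)$. By the Lipschitz conditions,
$$\rho(z)\preceq|z-z'|+r_n(z')\preceq r_n(z).$$
Thus (1.1) holds on $\overline G$, and $E(r)\preceq1$ for $r:=\rho/10$.

Fix $z\in\overline G$ and $\zeta\in\Omega\cap B_z$, and denote the integral in (H) by $J$. We have $|x-z_j|+r(x)\asymp r(z_j)\langle x\rangle_{z_j}$. By (2.8),
$$\int\log\langle x\rangle_{z_j}\,d\omega_\zeta(x)=g_{z_j}(\zeta)-g(\zeta)+O(1)=\log\langle z\rangle_{z_j}+O(1).$$
So the Jacobi factors contribute $O(1)$ to $I_r(\zeta)-I_r(z)$. Since $r(x)\le r(z)\langle x\rangle_z$, (2.7) and (3.2) now give
$$2J+\int\log\omega_\zeta(B_x)\,d\omega_\zeta(x)\le c.\tag{3.4}$$

We bound the last integral from below by Makarov's method. Fix $b\in G$ and put $\iota(\xi):=1/(\xi-b)$. Let $\psi$ map the unit disk conformally onto the bounded domain $\iota(\Omega)$, with $\psi(0)=\iota(\zeta)$. Then $|\psi'(0)|\preceq d(\zeta)\le r(z)$. The function $\log\psi'$ has Bloch seminorm at most $6$. Makarov's moment inequality [7, Theorem 8.9] therefore shows that
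$$\int_0^{2\pi}|\ell_k|^6d\theta\preceq k^3,\qquad\ell_k(\theta):=\log\Big|\frac{\psi'((1-2^{-k})e^{i\theta})}{\psi'(0)}\Big|.$$
The function $Y:=\sup_{k\ge1}(\ell_k-\frac k3\log2)^+$ is at most $c\sum_k|\ell_k|^6k^{-5}$, so $\int Y\,d\theta\preceq1$. Integration along radii gives
$$|\psi(te^{i\theta})-\psi(e^{i\theta})|\preceq r(z)\,e^{Y(\theta)}(1-t)^{2/3}.$$
Let $x:=\iota^{-1}(\psi(e^{i\theta}))$, and choose $t$ by
$$(1-t)^{2/3}=\varepsilon e^{-Y(\theta)}\min\big(1,r(x)/r(z)\big).$$
The point $\xi:=\iota^{-1}(\psi(te^{i\theta}))$ satisfies $|\xi-x|\preceq\varepsilon r(x)$. For a small fixed $\varepsilon$, (2.2) gives $\omega_\xi(B_x)\ge1/2$. By Harnack's inequality, $\omega_\zeta(B_x)\ge(1-t)/4$. Integrating in $\theta$, we obtain
$$\int\log\omega_\zeta(B_x)\,d\omega_\zeta(x)\ge-\tfrac32J-c.$$
Together with (3.4), this gives $J\preceq1$, which is (H). $\square$

**Proof of Theorem 4.** For $k\in\mathbf N$, let $h=h_k:=1/(2k+1)$ and $0<\eta_k<h/2$. Let $X_k$ be the union of the following closed rectangles:

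- the *chamber* $[0,1]\times[-2,-1]$;
- the *slots* $[(2j-1)h,2jh]\times[-1+h,0]$, $j=1,\dots,k$;
- the *passage* $[h,h+\eta_k]\times[-1,-1+h]$, which joins the chamber to the first slot.

With $T_k(w):=4^{-k}(w+1)$, define
$$G:=\big((-1,1)\times(-1,0)\big)\setminus\bigcup_kT_k(X_k).$$
The sets $T_k(X_k)$ are disjoint, shrink to $0$, and have perimeter $\preceq k4^{-k}$. So $G$ is a Jordan domain with rectifiable boundary.

In the coordinate $w$, the teeth between the slots and the strip below them have thickness $h$, and the other walls have thickness at least $1/2$. A disk of radius $t\le10h$ centered on this part of $L$ contains a square in $G$ of side $\succeq t$. A larger disk either has a fixed proportion of its area in the teeth, or contains such a square in a wall or below the chambers. A disk centered on the rest of $L$ also contains such a square. Thus (D) holds for every choice of the $\eta_k$.

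Let $G_0\supset G$ be obtained by removing only the slots. Its exterior Green function $g^0$ does not depend on the $\eta_k$, and $g\ge g^0$. Choose $n=n_k$ so large that $g^0>\log(1+1/n)$ at the points
$$T_k\big((2j-\tfrac12)h+i(-1+2h)\big),\qquad j=1,\dots,k.$$
Then $\rho_{1/n}\le3h4^{-k}$ on the right half $\Gamma_k\subset L$ of the top side of the $k$-th chamber.

On this chamber, $g$ is bounded by an absolute constant, because $G$ contains a fixed disk. It vanishes on the boundary of the chamber except at the mouth of the passage. We can therefore choose $\eta_k$, independently of the other widths, so small that $g<\log(1+1/n)$ in the lower half of the chamber. At $z:=T_k(\frac12-2i)$ we then have $\rho_{1/n}(z)\ge4^{-k}/2$.

Put $\zeta:=z+i4^{-k}/30$. Comparison with harmonic measure in the square chamber gives $\omega_\zeta(\Gamma_k)\ge\varepsilon$, with $\varepsilon$ absolute. Hence
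$$\int\log^+\frac{\rho_{1/n}(z)}{\rho_{1/n}(x)}\,d\omega_\zeta(x)\ge\varepsilon\log\frac1{6h_k}\to\infty,$$
and (H) fails. By Theorem 3, (1.2) fails on $G$, although area measure on $G$ is doubling. $\square$
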